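\documentclass[a4paper,leqno,12pt]{amsart}
\usepackage{amsmath,amssymb}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{subsec}[theorem]{}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{topic}[1]{\begin{subsec}\textbf{#1.}}{\end{subsec}}
\makeatletter\let\c@equation\c@theorem\makeatother
\renewcommand{\theequation}{\thetheorem}

\newcommand{\clO}{\mathcal{O}}
\newcommand{\ck}{\mathcal{K}}
\newcommand{\SO}{(\mathcal{S},\mathcal{O})}
\newcommand{\Cato}{\mathsf{Cat}_{\clO}}
\newcommand{\Trt}{\mathsf{Track}_{\clO}}
\newcommand{\Gro}{\mathsf{Graph}_{\clO}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\map}{\operatorname{map}}
\newcommand{\Alt}{\operatorname{Alt}}
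\newcommand{\HSO}[3]{H^{#1}_{\mathrm{SO}}(#2;#3)}
\newcommand{\HC}{H_{\mathrm{C}}}
\newcommand{\dX}{\mathrm{d}X_{0}}
\newcommand{\bl}{\bullet}
\newcommand{\Om}{\Omega}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}

\title[The exact sequence of a track category]
{The Long Exact Sequence for Comonad Cohomology of Track Categories:
a Correction and a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blanc and Paoli stated a long exact sequence connecting the
$\SO$-cohomology of a track category with a comonad cohomology. We show
that the statement is false for their comonad, which is generated by the
indiscrete groupoid on two objects. When that groupoid is given
infinitely many objects, the sequence holds for all track categories,
all modules and all degrees, and has a short proof. No finite number of
objects suffices.
\end{abstract}

\maketitle

\section*{Introduction}

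The $k$-invariants of a simplicial category with object set $\clO$ lie
in the \emph{$\SO$-cohomology} groups of Dwyer, Kan and Smith
\cite{DKS}. These groups are defined by homotopy classes of maps, and
one would like to compute them algebraically. The first case to consider
beyond ordinary categories is that of a \emph{track category} $X$, whose
mapping objects are groupoids.

In \cite{BP}, Blanc and Paoli attach to $X$ and an $X$-module $M$
comonad cohomology groups $\HC^{n}(X,M)$, in the sense of \cite{BB}.
Their main theorem \cite[Theorem 4.12]{BP} asserts that there is a long
exact sequence
\begin{equation}\tag{$\ast$}\label{les}
\begin{split}
\cdots\to\HSO{n}{IX}{M}&\to\HSO{n}{I\dX}{j^{*}M}\\
&\to\HC^{n}(X,M)\to\HSO{n+1}{IX}{M}\to\cdots,
\end{split}
\end{equation}
where $IX$ is the simplicial category determined by $X$, and $X_{0}$ is
its category of $1$-cells. An earlier sequence of this kind, for crossed
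modules, is \cite[Theorem 13]{P}. The sequel \cite{BP2} iterates the
construction of \cite{BP} to treat $n$-track categories, which we do not
consider here.

The theorem cannot be proved as printed, because it is false.
Proposition \ref{counter} gives a track category with two objects, and a
module, for which
\[
\HC^{n}(X,M)=0=\HSO{n+1}{I\dX}{j^{*}M}
\quad\text{and}\quad\HSO{n+1}{IX}{M}=\ZZ/3
\]
for all $n\geq1$. We know of no earlier counterexample or correction.

One change in the definition repairs it. Each non-empty set $\Om$
determines a comonad $\ck_{\Om}$, generated by the indiscrete groupoid
on $\Om$, and that of \cite{BP} is the case $\Om=\{s,t\}$. Our main
result (Theorem \ref{main}) is that \emph{if $\Om$ is infinite, then
\eqref{les} holds for the cohomology defined by $\ck_{\Om}$, with no
restriction on $X$, $M$ or $n$}. This gives the intended algebraic
description of $\SO$-cohomology (Corollaries \ref{cor1} and \ref{cor2}).
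For the original comonad, the same proof gives \eqref{les} with $IX$
replaced by the diagonal of the comonad resolution. Proposition
\ref{finite} shows that $\Om$ has to be infinite.

The proof rests on two observations. First, the cochain complex of a
free track category is a product of cochain complexes of contractible
groupoids, one for each generator. Second, every non-empty finite set is
a retract of $\Om$, so one extra degeneracy controls all levels of the
nerve. These replace the Bourn adjunction, the comparisons of mapping
spaces, the homotopy spectral sequence and the passage through
Baues--Wirsching cohomology in \cite{BP}.

No result of \cite{BP} is assumed, but we keep its plan: resolve $X$ by
a comonad, take the diagonal, and apply a short exact sequence in each
degree. Such short exact sequences go back to Van Osdol \cite{VO} and
Paoli \cite{P}. The retract argument is used in \cite[Lemma 3.15]{BP}
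for level $0$ of the nerve. Computing cohomology by derivations is
standard (see \cite{BB} and \cite[II.5]{Q}), as is indexing the nerve of
a groupoid by unordered sets (cf.\ \cite{G}).

\begin{topic}{Notation and conventions}
Fix a set $\clO$. We write $\Gro$, $\Cato$ and $\Trt$ for the categories
of reflexive graphs, categories and track categories with object set
$\clO$; all maps fix $\clO$. The forgetful functor $V:\Cato\to\Gro$ has
a left adjoint $F$, and $FG$ is free on the set $G^{+}$ of non-identity
edges of $G$. An \emph{$\SO$-category} is a simplicial object of
$\Cato$.

For $X\in\Trt$, the $\SO$-category $IX$ has as mapping spaces the nerves
$NX(a,b)$, and $j:\dX\to X$ is the inclusion of the $1$-cells and
identity $2$-cells. Horizontal composition is written $*$, and vertical
composition $\circ$. We write $\Hom_{X}$ for maps in $\Trt/X$, and
$\pi^{n}C^{\bl}$ for the cohomology of a cosimplicial abelian group.

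Numbered references to \cite{BP} are to the arXiv version, in which the
introduction is unnumbered.
\end{topic}

\begin{topic}{Organization}
Section \ref{sprelim} describes $\SO$-cohomology by cochains. Section
\ref{sses} proves the short exact sequence for free track categories,
and Section \ref{sres} constructs the resolution. These are combined in
Section \ref{smain}. Section \ref{sfinite} contains the counterexamples,
and locates the error in \cite{BP}.
\end{topic}

\section{Preliminaries}\label{sprelim}

We begin with the general facts to be quoted, and then make modules and
$\SO$-cohomology explicit.

\begin{topic}{Simplicial facts}\label{facts}
An $\SO$-category is \emph{free} if it is a free category in each degree
and its degeneracies take generators to generators.
\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item The $\SO$-categories form a simplicial model category, with weak
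equivalences and fibrations detected on mapping spaces. Free
$\SO$-categories are cofibrant \cite[\S7]{DK}.
\item A map of bisimplicial sets which is a weak equivalence for each
value of one index is a weak equivalence on diagonals
\cite[IV.1.7]{GJ}.
\item A map of bicosimplicial abelian groups which is a
$\pi^{*}$-isomorphism for each value of one index is a
$\pi^{*}$-isomorphism on diagonals. This follows from the
Eilenberg--Zilber theorem \cite[8.5.1]{W}, in its dual form.
\item If $L$ is left adjoint to $R$, the unit is an extra degeneracy for
the augmented simplicial object $R(LR)^{\bl+1}X\to RX$
\cite[8.6.10]{W}. For an augmented simplicial set with an extra
degeneracy, the augmentation is a weak equivalence.
\end{enumerate}
\end{topic}

\begin{topic}{Modules}\label{modules}
As in \cite{BP}, a \emph{module} over $X\in\Trt$ is an abelian group
object $\rho:M\to X$ of $\Trt/X$ such that $\rho$ is the identity on
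$1$-cells. Let $\sigma:X\to M$ be its zero section. We fix $X$ and $M$
until the end of Section \ref{smain}.

For a $1$-cell $f$, let $A_{f}$ be the abelian group $\rho^{-1}(1_{f})$.
Addition preserves both compositions. Hence it agrees with $\circ$ on
$A_{f}$ (Eckmann--Hilton), and the maps
\[
*:A_{f}\times A_{f'}\to A_{f*f'}
\]
are homomorphisms. They are associative, with units $0\in A_{1_{a}}$. A
$2$-cell $\alpha:f\Rightarrow g$ gives an isomorphism
\[
\alpha_{\#}:A_{f}\to A_{g},\qquad
m\mapsto\sigma(\alpha)\circ m\circ\sigma(\alpha)^{-1}.
\]
Thus $A$ is a local system on each groupoid $X(a,b)$. The interchange
law gives
\begin{equation}\label{inter}
(\alpha*\alpha')_{\#}(m*m')=\alpha_{\#}m*\alpha'_{\#}m'.
\end{equation}
\end{topic}

\begin{topic}{$\SO$-cohomology}
For a simplicial set $B$ over $NX(a,b)$, let $C^{\bl}(B;A)$ be the usual
cosimplicial group of cochains with local coefficients. A $q$-cochain
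$c$ assigns to $z\in B_{q}$ an element of $A_{f}$, where $f$ is the
image of the initial vertex of $z$. A map $\theta:[q]\to[r]$ acts by
$(\theta c)(z)=\alpha_{\#}^{-1}c(\theta^{*}z)$, where $\alpha$ is the
image of the edge of $z$ from $0$ to $\theta(0)$. A cochain is
\emph{normalized} if it vanishes on degenerate simplices.

Define an $\SO$-category $P^{n}$ over $IX$ as follows. A $q$-simplex of
$P^{n}(a,b)$ is a pair $(x,c)$, with $x:\Delta[q]\to NX(a,b)$ and $c$ a
normalized element of $C^{n}(\Delta[q];A)$. Pairs are composed by
applying $*$ to both entries. Let $E^{n}\subseteq P^{n}$ consist of the
pairs in which $c$ is a cocycle.

Transport to the initial vertex $f$ of $x$ identifies the simplices of
$E^{n}$ over $x$ with $K(A_{f},n)_{q}$. So $E^{n}$ is the standard model
of the twisted Eilenberg--Mac\,Lane object $E^{X}(M,n)$. For an
$\SO$-category $Z$ over $IX$, the group $\HSO{n}{Z}{M}$ is by definition
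the group of maps $Z\to E^{n}$ in the homotopy category of objects over
$IX$ (see \cite{DKS} and \cite[Definition 1.21]{BP}).

The construction of $E^{n}$ commutes with pullback along a map
$u:Y\to X$. Hence $\HSO{n}{IY}{M}=\HSO{n}{IY}{u^{*}M}$.
\end{topic}

\begin{definition}
Let $Z$ be an $\SO$-category over $IX$. A \emph{derivation} on $Z_{q}$
is an element $c\in\prod_{a,b}C^{q}(Z(a,b);A)$ such that
\[
c(1_{a})=0\qquad\text{and}\qquad c(z*z')=c(z)*c(z')
\]
for all objects $a$ and all composable arrows $z,z'$ of $Z_{q}$. By
\eqref{inter}, the derivations form a cosimplicial abelian group
$D^{\bl}(Z)$. If $Z_{q}$ is free, any choice of values on its generators
extends uniquely to a derivation.
\end{definition}

\begin{lemma}\label{cochains}
For cofibrant $Z$ over $IX$ and $n\geq0$, there is a natural isomorphism
$\HSO{n}{Z}{M}\cong\pi^{n}D^{\bl}(Z)$.
\end{lemma}

\begin{proof}
A lift of $B\to NX(a,b)$ to $P^{n}(a,b)$ is a compatible family of
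normalized $n$-cochains on the simplices of $B$, that is, a normalized
$n$-cochain on $B$. It lands in $E^{n}(a,b)$ exactly when this cochain
is a cocycle. So maps $Z\to P^{n}$ over $IX$ are the normalized elements
of $D^{n}(Z)$, and maps $Z\to E^{n}$ are the cocycles among them.

Normalized cochains extend from $\partial\Delta[q]$ to $\Delta[q]$, so
$P^{n-1}\to IX$ is a trivial fibration (put $P^{-1}=IX$). Since
$H^{*}(\Delta[q],\Lambda^{k}[q];A)=0$, both $E^{n}\to IX$ and the
coboundary $\delta:P^{n-1}\to E^{n}$ are fibrations. Therefore
\[
\delta:\map_{IX}(Z,P^{n-1})\to\map_{IX}(Z,E^{n})
\]
is a Kan fibration of simplicial abelian groups with contractible
source, and its image is the component of $0$. Thus $\pi_{0}$ of the
target, which is $\HSO{n}{Z}{M}$, is the cokernel of $\delta$ on
vertices. This cokernel is the $n$-th cohomology of the normalized
complex of $D^{\bl}(Z)$.
\end{proof}

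\section{A short exact sequence}\label{sses}

In this section we define free track categories and compute their
cochains. The set $\Om$ is any non-empty set.

\begin{topic}{Free track categories}\label{freetrack}
For a non-empty set $T$, let $J_{T}$ be the groupoid with object set $T$
and exactly one arrow from any object to any other. For $Y\in\Trt$, let
$N_{T}Y\in\Cato$ be the category whose arrows $a\to b$ are the functors
$J_{T}\to Y(a,b)$, composed by $*$. This is contravariant in $T$, for
arbitrary functions. For $T=[q]=\{0,\dots,q\}$ we obtain $(IY)_{q}$,
which we write $N_{q}Y$.

For $G\in\Gro$, define a track category $L_{\Om}G$ by
\[
(L_{\Om}G)(a,b)=\coprod_{g_{1}\cdots g_{k}}(J_{\Om})^{k}.
\]
The sum is over all paths from $a$ to $b$ with $k\geq0$ edges in
$G^{+}$, and composition is concatenation. A map $L_{\Om}G\to Y$ amounts
to a functor $J_{\Om}\to Y(a,b)$ for each edge $a\to b$ in $G^{+}$. So
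$L_{\Om}$ is left adjoint to $VN_{\Om}$.

Since $J_{T}$ is connected, a functor $J_{T}\to(L_{\Om}G)(a,b)$ is a
path with each edge labelled by a function $T\to\Om$. In other words,
\begin{equation}\label{gens}
N_{T}L_{\Om}G\ \text{ is the free category on }\ G^{+}\times\Om^{T},
\end{equation}
and functions $T'\to T$ act on generators through the second factor.
\end{topic}

\begin{proposition}\label{ses}
Let $Y=L_{\Om}G$, and let $u:Y\to X$ be any map. Then
$\pi^{q}D^{\bl}(IY)=0$ for $q>0$, and there is an exact sequence
\[
0\to\pi^{0}D^{\bl}(IY)\to D^{0}(IY)\xrightarrow{\ \delta\ }
\Hom_{X}(Y,M)\to0,
\]
natural for all maps over $X$ between such track categories.
\end{proposition}

\begin{proof}
By \eqref{gens}, restriction to generators is a cosimplicial isomorphism
\[
D^{\bl}(IY)\cong\prod_{g\in G^{+}}C^{\bl}(\{g\}\times NJ_{\Om};A).
\]
As $NJ_{\Om}$ is contractible, the first claim follows.

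It remains to identify $\Hom_{X}(Y,M)$ with the $1$-cocycles of
$D^{\bl}(IY)$. A lift $\phi:Y\to M$ of $u$ agrees with $u$ on $1$-cells.
On a $2$-cell $\alpha:f\Rightarrow g$ it has the form
\[
\phi(\alpha)=\sigma(u\alpha)\circ c(\alpha)
\]
for a unique $c(\alpha)\in A_{uf}$. An assignment of this form preserves
$*$ and its units exactly when $c$ is a derivation. It preserves $\circ$
exactly when
\[
c(\beta\circ\alpha)=(u\alpha)_{\#}^{-1}c(\beta)+c(\alpha),
\]
which says that $\delta c=0$. The bijection $\phi\mapsto c$ is additive,
and commutes with precomposition by any map over $X$.
\end{proof}

\section{Comonad resolutions}\label{sres}

We next show that, for infinite $\Om$, a single comonad resolves both
$IX$ and $I\dX$.

\begin{topic}{The comonad $\ck_{\Om}$}
Let $\ck=\ck_{\Om}=L_{\Om}VN_{\Om}$ be the comonad on $\Trt$ given by
the adjunction of \S\ref{freetrack}. Let $\ck_{\bl}X\to X$ be the
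associated augmented simplicial object, with $\ck_{p}X=\ck^{p+1}X$.
Define $\SO$-categories $W$ and $Z_{\Om}$ by
\[
W_{p}=N_{0}\ck_{p}X\qquad\text{and}\qquad(Z_{\Om})_{p}=N_{p}\ck_{p}X.
\]
The augmentation gives maps $W\to I\dX$ and $Z_{\Om}\to IX$. The
functions $[p]\to[0]$ give a map $W\to Z_{\Om}$ covering $Ij$.
\end{topic}

\begin{remark}\label{theirs}
A functor from $J_{\{s,t\}}$ to a groupoid is just an arrow of that
groupoid. So $N_{\{s,t\}}$ is the arrow functor $U$ of \cite{BP}, and
$\ck_{\{s,t\}}$ is the comonad $LFVU$ of \cite[\S3.5]{BP}. The explicit
formulas also agree: $L_{\{s,t\}}G$ is the kernel pair of the fold map
$FG\amalg FG\to FG$ in $\Cato$.
\end{remark}

\begin{lemma}\label{free}
The $\SO$-categories $W$ and $Z_{\Om}$ are free.
\end{lemma}

\begin{proof}
Write $L=L_{\Om}$, $R=VN_{\Om}$ and $G_{p}=R\ck^{p}X$, so that
$\ck_{p}X=LG_{p}$. The $i$-th degeneracy of $\ck_{\bl}X$ is $Lv$, where
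$v=(RL)^{i}\eta R\ck^{p-i}:G_{p}\to G_{p+1}$ and $\eta$ is the unit. By
a triangle identity $v$ has a left inverse, so it takes $G_{p}^{+}$ into
$G_{p+1}^{+}$. Now apply \eqref{gens}.
\end{proof}

\begin{lemma}\label{resolve}
If $1\leq|T|\leq|\Om|$, then $N_{T}\ck_{\bl}X\to N_{T}X$ is a weak
equivalence to a constant $\SO$-category. In particular, $W\to I\dX$ is
a weak equivalence. If $\Om$ is infinite, so is $Z_{\Om}\to IX$.
\end{lemma}

\begin{proof}
For $T=\Om$ the first claim is \S\ref{facts}(d). In general $T$ is a
retract of $\Om$, so the map for $T$ is a retract of the map for $\Om$.
If $\Om$ is infinite, this applies to $T=[q]$ for every $q$, and
\S\ref{facts}(b) gives the last claim.
\end{proof}

\section{$\SO$-cohomology and comonad cohomology}\label{smain}

The long exact sequence now comes from applying Proposition \ref{ses} to
each term of the resolution.

\begin{definition}
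Set $H^{n}_{\Om}(X,M)=\pi^{n}\Hom_{X}(\ck_{\bl}X,M)$, where
$\ck=\ck_{\Om}$. By Remark \ref{theirs}, the group $\HC^{n}(X,M)$ of
\cite[Definition 4.11]{BP} is $H^{n}_{\{s,t\}}(X,M)$.
\end{definition}

\begin{theorem}\label{main}
Let $X$ be any track category and $M$ any $X$-module. If $\Om$ is
infinite, there is a long exact sequence
\[
\begin{split}
\cdots\to\HSO{n}{IX}{M}&\xrightarrow{\ j^{*}\ }\HSO{n}{I\dX}{j^{*}M}\\
&\to H^{n}_{\Om}(X,M)\to\HSO{n+1}{IX}{M}\to\cdots,
\end{split}
\]
beginning with $0\to\HSO{0}{IX}{M}$. For every non-empty $\Om$,
including $\{s,t\}$, there is such a sequence with $Z_{\Om}$ in place of
$IX$.
\end{theorem}

\begin{proof}
Consider the bicosimplicial abelian group $D^{p,q}=D^{q}(I\ck_{p}X)$.
Its diagonal is $D^{\bl}(Z_{\Om})$, and $D^{\bl,0}=D^{\bl}(W)$. Put
$Q^{p}=\ker(\delta:D^{p,0}\to D^{p,1})$. Proposition \ref{ses} gives an
exact sequence of cosimplicial abelian groups
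\begin{equation}\label{cosimp}
0\to Q^{\bl}\to D^{\bl}(W)\to\Hom_{X}(\ck_{\bl}X,M)\to0.
\end{equation}
We identify the terms of its cohomology sequence. The right-hand term
gives $H^{n}_{\Om}(X,M)$ by definition. The middle term gives
$\HSO{n}{I\dX}{j^{*}M}$, by Lemmas \ref{cochains}, \ref{free} and
\ref{resolve}.

For the left-hand term, regard $Q^{p}$ as constant in $q$. All the maps
$[0]\to[q]$ induce the same map $Q^{p}\to D^{p,q}$, so we have a map of
bicosimplicial groups. It is a $\pi^{*}$-isomorphism for each $p$, by
Proposition \ref{ses}. By \S\ref{facts}(c) and Lemmas \ref{cochains} and
\ref{free},
\[
\pi^{n}Q^{\bl}\cong\pi^{n}D^{\bl}(Z_{\Om})\cong\HSO{n}{Z_{\Om}}{M}.
\]
For infinite $\Om$ this is $\HSO{n}{IX}{M}$, by Lemma \ref{resolve}.
Finally, the first map in \eqref{cosimp} is the composite
$Q^{\bl}\to D^{\bl}(Z_{\Om})\to D^{\bl}(W)$, so it induces $j^{*}$.
\end{proof}

We deduce corrected forms of \cite[Corollaries 4.13 and 4.18]{BP}.

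\begin{corollary}\label{cor1}
If $\Om$ is infinite and $X_{0}$ is a free category, then
$\HSO{n+1}{IX}{M}\cong H^{n}_{\Om}(X,M)$ for all $n\geq1$.
\end{corollary}

\begin{proof}
The $\SO$-category $I\dX$ is free, and $D^{\bl}(I\dX)$ is constant. So
$\HSO{n}{I\dX}{j^{*}M}=0$ for $n\geq1$, by Lemma \ref{cochains}.
\end{proof}

For arbitrary $X$ we use the replacement introduced in
\cite[Lemma 4.15]{BP}. Let $X'$ have $X'_{0}=FVX_{0}$, a $2$-cell
between two paths being a $2$-cell of $X$ between their composites.
Composing paths defines a map $u:X'\to X$.

\begin{corollary}\label{cor2}
If $\Om$ is infinite, then
$\HSO{n+1}{IX}{M}\cong H^{n}_{\Om}(X',u^{*}M)$ for all $X$, $M$ and
$n\geq1$.
\end{corollary}

\begin{proof}
On each mapping groupoid, $u$ is fully faithful and surjective on
objects. Hence $Iu$ is a weak equivalence, and Corollary \ref{cor1}
applies to $X'$.
\end{proof}

\section{The finite case}\label{sfinite}

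We end by showing that \eqref{les} fails for the comonad of \cite{BP},
and for $\ck_{\Om}$ with any larger finite $\Om$.

\begin{topic}{A track category with two objects}\label{example}
Let $\clO=\{0,1\}$. For a groupoid $\Gamma$, let $\Sigma\Gamma$ be the
track category with $\Sigma\Gamma(0,1)=\Gamma$, with $\Sigma\Gamma(1,0)$
empty, and with trivial endomorphism groupoids. Fix an odd prime $\ell$,
regard groups as groupoids with one object, and put
\[
X=\Sigma(\ZZ/\ell),\qquad M=\Sigma(\ZZ/\ell\times\ZZ/\ell).
\]
Projection to the first factor and addition in the second make $M$ an
$X$-module. Its local system on $X(0,1)$ is constant at $\ZZ/\ell$.

No two non-identity arrows of $N_{q}\Sigma\Gamma$ are composable. Hence
$I\Sigma\Gamma$ is free, and for $\Sigma\Gamma$ over $X$ we have
$D^{\bl}(I\Sigma\Gamma)=C^{\bl}(N\Gamma;\ZZ/\ell)$. By Lemma
\ref{cochains}, for all $n\geq1$,
\begin{equation}\label{values}
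\begin{split}
\HSO{n}{IX}{M}&=H^{n}(\ZZ/\ell;\ZZ/\ell)=\ZZ/\ell,\\
\HSO{n}{I\dX}{j^{*}M}&=H^{n}(\mathrm{pt};\ZZ/\ell)=0.
\end{split}
\end{equation}
So any exact sequence of the form \eqref{les} forces the comonad
cohomology to be $\ZZ/\ell$ in every positive degree.

The comonad $\ck_{\Om}$ replaces $\Gamma$ by a disjoint union of copies
of $J_{\Om}$, one for each functor $J_{\Om}\to\Gamma$. Thus
$\ck_{\bl}X=\Sigma\Gamma_{\bl}$, where each $\Gamma_{p}$ is a disjoint
union of copies of $J_{\Om}$. The group $\Hom_{X}(\ck_{p}X,M)$ consists
of the functors $\Gamma_{p}\to\ZZ/\ell$.
\end{topic}

\begin{proposition}\label{counter}
For $X$ and $M$ as in \S\ref{example}, with $\ell=3$, we have
$\HC^{n}(X,M)=0$ for all $n\geq1$. Hence Theorem 4.12 and Corollaries
4.13 and 4.18 of \cite{BP} are false.
\end{proposition}

\begin{proof}
Here $\Om=\{s,t\}$. In $J_{\{s,t\}}$, a composable pair of arrows either
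contains an identity or consists of mutually inverse arrows. Since $2$
is invertible in $\ZZ/3$, a functor $\Gamma_{p}\to\ZZ/3$ is therefore
the same as a function $c$ on the set $N_{1}\Gamma_{p}$ of arrows with
$c(\alpha^{-1})=-c(\alpha)$.

The operator
\[
c\longmapsto\bigl(\alpha\mapsto\tfrac12(c(\alpha)-c(\alpha^{-1}))\bigr)
\]
projects the group of all functions onto this subgroup, and commutes
with precomposition by functors. So $\Hom_{X}(\ck_{\bl}X,M)$ is a
cosimplicial direct summand of the cochains of the simplicial set
$N_{1}\Gamma_{\bl}$. By \S\ref{facts}(d), that simplicial set is weakly
equivalent to a discrete one. This proves the vanishing.

By \eqref{values}, no exact sequence \eqref{les} exists. The two
corollaries fail as well, since $X_{0}$ is free and $X'\cong X$.
\end{proof}

\begin{remark}
The error is in \cite[Lemma 3.15]{BP}, which claims that
$Z_{\{s,t\}}\to IX$ is always a weak equivalence. In the example it is
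not, since Theorem \ref{main} gives $\HSO{2}{Z_{\{s,t\}}}{M}=0$.

The argument given there is correct on levels $0$ and $1$ of the nerve.
On level $2$, however, the map $N_{2}\Gamma_{0}\to(\ZZ/3)^{2}$ is not
even surjective: it misses the composable pair $(1,1)$. The step that
fails treats $N_{0}\Gamma_{\bl}\to\pi_{0}\Gamma_{\bl}$, with $\pi_{0}$
taken degreewise, as a fold map of simplicial sets, and hence as a
fibration. This map is two-to-one in each degree, but the faces do not
preserve the two sheets. Indeed, the counit collapses the copy of
$J_{\{s,t\}}$ indexed by an identity arrow to a single object.
\end{remark}

\begin{proposition}\label{finite}
Let $\Om$ have $m$ elements, with $2\leq m<\infty$, and take $\ell>m$ in
\S\ref{example}. Then $H^{n}_{\Om}(X,M)=0$ for $n\geq m-1$. So
\eqref{les} fails for $\ck_{\Om}$.
\end{proposition}

\begin{proof}
The permutations of $[q]$ act naturally on the set $N_{q}\Gamma$ of
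functors $J_{[q]}\to\Gamma$. Let $\Alt^{q}(\Gamma)$ be the group of
functions $N_{q}\Gamma\to\ZZ/\ell$ which transform by the sign. Then
$\Alt^{*}(J_{\Om})$ is the oriented cochain complex of the simplex with
vertex set $\Om$. It is exact in positive degrees and zero above degree
$m-1$. Every $1$-cocycle is alternating, so the sequence of cosimplicial
groups
\[
0\to\Hom_{X}(\ck_{\bl}X,M)\to\Alt^{1}(\Gamma_{\bl})\to\cdots\to
\Alt^{m-1}(\Gamma_{\bl})\to0
\]
is exact.

For $q\leq m-1$ the integer $(q+1)!$ is prime to $\ell$, so
antisymmetrization makes $\Alt^{q}(\Gamma_{\bl})$ a direct summand of
the cochains of $N_{q}\Gamma_{\bl}$. By Lemma \ref{resolve},
$\pi^{n}\Alt^{q}(\Gamma_{\bl})=0$ for $n\geq1$. Dimension shifting along
the exact sequence now gives
\[
H^{n}_{\Om}(X,M)\cong\pi^{n-m+2}\Alt^{m-1}(\Gamma_{\bl})=0
\]
for $n\geq m-1$. The last claim follows from \eqref{values}.
\end{proof}

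\end{document}
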